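\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}^2}
\newcommand{\md}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Order of convergence of the lattice discrete velocity model]
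{The lattice discrete velocity model of the Boltzmann equation:\\
Exact order of convergence in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of accuracy of the discrete velocity model of Bobylev, Palczewski and Schneider, in which velocities lie in $h\Z^3$ and all lattice points of a collision sphere have the same quadrature weight. For hard potentials with a smooth positive angular kernel, the error in the collision operator is $O(h)$, with no logarithmic loss and no unproved arithmetic hypothesis. Estimating the error on each sphere separately gives only $O(h^{1/2-\eps})$, even under the Ramanujan conjecture in half-integral weight.

We also prove that a smooth solution of the Boltzmann equation on the torus, which has Gaussian tails and relaxes to equilibrium, is approximated with error $O(h)$ uniformly in time. This includes space homogeneous solutions with arbitrarily large smooth data. For hard spheres and variable hard spheres we prove matching lower bounds, both for the operator and for the solutions. The proofs combine a sharp mean square estimate for Weyl sums over lattice spheres with an angular averaging lemma valid on every lattice sphere.
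\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Boltzmann equation; Discrete velocity models; Lattice points on spheres; Angular averaging; Error estimates uniform in time.

\smallskip
\noindent\textbf{AMS subject classifications.} 35Q20, 65M15, 82C40, 11E25, 11F37.

\section{Introduction}

This paper determines the rate at which the classical lattice discrete velocity model converges to the Boltzmann equation in three dimensions. In such models, which go back to \cite{GSB, Buet}, velocities are restricted to a grid $h\Z^3$ and the integral over scattering directions becomes an average over the grid points of the collision sphere. Positivity, the conservation laws and the $H$-theorem then hold exactly. Accuracy is a more delicate matter, because the quadrature nodes are the solutions of a Diophantine equation and cannot be chosen.\\

Consistency in dimension $d\geq3$ was proved by Bobylev, Palczewski and Schneider \cite{BPS, PSB}, whose version of the model we use, and in the plane by Fainsilber, Kurlberg and Wennberg \cite{FKW}. Convergence of solutions was studied in \cite{PS} and, for renormalized solutions, in \cite{Mischler}. In three dimensions the consistency proof rests on the equidistribution of integer points on individual spheres \cite{Iwaniec, Duke, GF}. The bound of Iwaniec and Duke saves a factor $n^{-1/28+\eps}$ on a sphere of radius $\sqrt n\sim 1/h$, which corresponds to an error $h^{1/14-\eps}$. Subconvexity estimates improve this exponent, but even square root cancellation, as predicted by the Ramanujan conjecture, leads only to $h^{1/2-\eps}$. To our knowledge, the true order of the model has remained open.\\

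More is known for other discretizations. The model of Panferov and Heintz \cite{PH}, whose weights come from the Carleman representation, has consistency error $O(h^{k/(k+3)})$ on $C^k$ densities, see also \cite{MPR}. Lattice models of higher order, again with different weights, are constructed in \cite{BS}. For spectral approximations of the space homogeneous equation, long time error estimates are given in \cite{FM, AGT}.\\

We show that the classical model is exactly of first order. Its collision operator differs from the Boltzmann operator by $O(h)$ on smooth densities (Theorem \ref{Th cons}). Its solution $f^h$ stays within $O(h)$ of any smooth solution $f$ with Gaussian tails on bounded time intervals (Theorem \ref{Th finite}). If $f$ is global, with uniform bounds, and tends to a Maxwellian, then
\[
\sup_{t\geq0}\ h^3\sum_{v\in h\Z^3}e^{a|v|^2}\,\|f^h(t,\cdot,v)-f(t,\cdot,v)\|_{H^2(\T^3)}\leq C\,h
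\]
for some $a>0$ (Theorem \ref{Th global}). For hard spheres, none of these bounds can be replaced by $o(h)$, even when the initial datum is a Maxwellian times a polynomial (Theorem \ref{Th lower}).\\

The gain over the sphere by sphere estimate comes from the fact that the incoming and the outgoing relative velocities run over the same lattice sphere. Terms that depend on only one of the two directions are therefore ordinary Riemann sums, and the remaining error is bilinear in Weyl sums. It is controlled by $\sum_{n\leq X}W(n)^2/r(n)$, where $W(n)$ is the sum of a spherical harmonic over the $r(n)$ integer points of the sphere of radius $\sqrt n$. Mean squares of Weyl sums are well known in the study of Linnik's problem, see \cite{BRS} and, for averages over $n$ through theta series, \cite{Lutsko}. The bounds of Hecke and Siegel give $O(X^{1+\eps})$ for our sum. To obtain its exact order we must show that $W(n)^2$ does not concentrate where $r(n)$ is atypical. We do this with the short Euler products of Elliott and Granville--Soundararajan \cite{GS}, Deligne's bound for Hecke operators, and the square sieve of Heath-Brown \cite{HB}.\\

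Stability for large times requires a Povzner type inequality \cite{Bobylev} on every lattice sphere, including arbitrarily large spheres with only six points. As in the averaging lemma of Alonso, Gamba and Pavi\'c-\v Coli\'c \cite[Lemmas 5.1 and 5.2]{AGP}, we write the outgoing energies as fractions of the total energy and separate the directions for which both fractions stay away from one. On the lattice the other directions need not form a small set. However, the symmetries of the cube show that they are at most two thirds of all directions, and this suffices. We then split the linearized operator in the manner of \cite{Mouhot, GMM}.\\

We discretize the velocity only, and the lattice is not truncated. The lower bounds are proved for constant angular kernels. For large inhomogeneous data, the existence of a smooth solution of the Boltzmann equation is an assumption.\\

Section \ref{Sec model} describes the model, Section \ref{Sec notation} the functional setting, and Section \ref{Sec assumptions} the assumptions. Weyl sums are estimated in Section \ref{Sec Weyl} and the consistency error in Section \ref{Sec cons}. Section \ref{Sec linear} contains the averaging lemma and the estimates on the linearized flow. The convergence theorems and the lower bounds are stated and proved in Section \ref{Sec conv}. Appendix \ref{Sec App} collects the quoted results and a lemma on horocycles.

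\section{The Boltzmann equation and its lattice model}\label{Sec model}

\subsection{The continuous collision operator}
We parametrize a collision by $v\in\R^3$, the half relative velocity $w\neq0$, and $\sigma\in\bS$:
\begin{equation}\label{coll}
v_*=v+2w,\qquad v'=v+w-|w|\sigma,\qquad v'_*=v+w+|w|\sigma.
\end{equation}
As usual $f_*=f(v_*)$, $f'=f(v')$, $f'_*=f(v'_*)$ and $\hat w=w/|w|$. Let $\md\sigma$ be the uniform probability measure on $\bS$ and $\md\mu=\md w\,\md\sigma$. With constant factors absorbed in the kernel $B=|w|^\gamma b(\hat w\cdot\sigma)$, the symmetric collision operator is
\begin{equation}\label{Q}
Q(f,g)(v)=\frac12\int B\,\big(f'g'_*+g'f'_*-fg_*-gf_*\big)\,\md\mu(w,\sigma).
\end{equation}
The Boltzmann equation on $\T^3=\R^3/\Z^3$ reads
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad x\in\T^3,\ v\in\R^3.
\end{equation}

\subsection{The lattice collision operator}
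Let $0<h\leq1$, $\Lambda_h=h\Z^3$, $\cE_n=\{\zeta\in\Z^3:|\zeta|^2=n\}$ and $r(n)=\#\cE_n$. For $w=h\zeta$ with $\zeta\in\cE_n$, $n\geq1$, define an average $\Av_w$, and then a measure $\mu_h$, by
\[
\Av_w G=\frac1{r(n)}\sum_{\zeta'\in\cE_n}G(w,\hat\zeta'),\qquad
\int G\,\md\mu_h=h^3\sum_{w\in\Lambda_h\setminus\{0\}}\Av_wG.
\]
The operator $Q_h$ is given by \eqref{Q} with $\mu_h$ in place of $\mu$. This is the model of \cite{BPS, PSB, FKW}. The lattice system associated with a solution $f$ of \eqref{BE} is
\begin{equation}\label{DVM}
\partial_tf^h+v\cdot\nabla_xf^h=Q_h(f^h,f^h),\qquad f^h(0,x,v)=f(0,x,v),\qquad v\in\Lambda_h.
\end{equation}

The set $\cE_n$ is invariant under permutations and sign changes of the coordinates. Hence $\Av_w(\sigma_i\sigma_j)=\delta_{ij}/3$, and Chebyshev's inequality gives
\begin{equation}\label{third}
\Av_w\mathbf 1_{\{(\eta\cdot\sigma)^2\leq1/2\}}\geq\tfrac13\qquad\text{for all }w\in\Lambda_h\setminus\{0\},\ |\eta|\leq1.
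\end{equation}

\subsection{Weak form and conserved quantities}
The maps $(v,w,\sigma)\mapsto(v',|w|\sigma,\hat w)$ and $(v,w,\sigma)\mapsto(v_*,-w,-\sigma)$ exchange, respectively, the two pairs of velocities and the two particles. They preserve $B$ and the product of the counting measure on $\Lambda_h$ with $\mu_h$. Therefore, with $\Delta\varphi=\varphi'+\varphi'_*-\varphi-\varphi_*$,
\begin{equation}\label{weak}
h^3\sum_{v\in\Lambda_h}Q_h(f,g)\,\varphi=\frac{h^3}2\sum_{v\in\Lambda_h}\int B\,f\,g_*\,\Delta\varphi\,\md\mu_h.
\end{equation}
For $i=0,1$, let $\Lambda_h^i$ be the set of $h\zeta$ with $\zeta_1+\zeta_2+\zeta_3\equiv i\pmod 2$. If $|\zeta|=|\zeta'|$, then $\zeta\pm\zeta'$ have even coordinate sums, so the four velocities of a collision lie in the same $\Lambda^i_h$. Thus \eqref{weak} vanishes for $\varphi$ in the ten-dimensional space
\[
\cN_h=\operatorname{span}\big\{\psi\,\mathbf 1_{\Lambda_h^i}:\ \psi\in\{1,v_1,v_2,v_3,|v|^2\},\ i=0,1\big\}.
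\]

\section{Notation and functional spaces}\label{Sec notation}

Constants $c,C>0$ never depend on $h$. We write $\la v\ra=(1+|v|^2)^{1/2}$, and regard a function of $(x,v)$ as a function of $v$ with values in the algebra $H^2=H^2(\T^3)$. On the lattice we use the norms
\[
\|g\|_{a,s}=h^3\sum_{v\in\Lambda_h}e^{a|v|^2}\la v\ra^s\|g(v)\|_{H^2},\qquad\|g\|_a=\|g\|_{a,0},\qquad a,s\geq0.
\]
For $g$ independent of $x$, $\|g\|_0$ is the discrete $L^1$ norm. For $f\in C^{12}(\R^3;H^2)$ and $\beta>0$ we set
\[
[f]_\beta=\max_{|\alpha|\leq12}\ \sup_{v\in\R^3}e^{\beta|v|^2}\|\partial_v^\alpha f(v)\|_{H^2}.
\]
Let $Q_h^\sharp$ be $Q_h$ with both minus signs replaced by plus signs. The symmetries above and the inequalities $|v'|^2,|v'_*|^2\leq|v|^2+|v_*|^2$ and $|w|^\gamma\leq\la v\ra^\gamma+\la v_*\ra^\gamma$ give, for bounded $b$,
\begin{equation}\label{bilinear}
\|Q_h(f,g)\|_a+\|Q^\sharp_h(f,g)\|_a\leq C\big(\|f\|_{a,\gamma}\|g\|_a+\|f\|_a\|g\|_{a,\gamma}\big).
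\end{equation}

\begin{definition}
A solution of a kinetic equation is a function which, for each $v$, is continuous in time with values in $H^2$ and satisfies the equation integrated along characteristics. On the lattice we also require that, on each compact time interval, $\|g(t)\|_a$ be bounded for some $a>0$.
\end{definition}

\section{Assumptions on the collision kernel and on the solution}\label{Sec assumptions}

\subsection{The collision kernel}
Throughout the paper,
\[
B=|w|^\gamma\,b(\hat w\cdot\sigma),\qquad0<\gamma\leq1,\qquad b\in C^\infty([-1,1]),\qquad0<b_0\leq b\leq b_1.
\]
Constant $b$ corresponds to variable hard spheres, and to hard spheres if $\gamma=1$.

\subsection{The solution}
For the estimate uniform in time, we assume that $f\geq0$ solves \eqref{BE} on $[0,\infty)$ and that, for some $\beta>0$ and some Maxwellian $M=M(v)>0$,
\begin{equation}\label{hyp}
\sup_{t\geq0}\,[f(t)]_\beta<\infty,\qquad\lim_{t\to\infty}\ \sup_{v\in\R^3}\|f(t,v)-M(v)\|_{H^2}=0.
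\end{equation}

\subsection{Examples}\label{Sec examples}
Let $f_0=f_0(v)\geq0$ be a nonzero Schwartz function with $\int f_0e^{c|v|^2}\md v<\infty$ for some $c>0$. The energy conserving space homogeneous solution has a Gaussian moment bounded uniformly in time \cite{Bobylev, ACGM}. All its Sobolev norms are bounded uniformly in time \cite{MV}, and it converges in $L^1$ to a Maxwellian \cite{Mouhot}. The Gagliardo--Nirenberg inequality on unit balls then gives \eqref{hyp}. No smallness is needed.

For hard spheres, \eqref{hyp} also holds when $(f_0-M)/\sqrt M$ is small in $H^k(\T^3\times\R^3)$, with $k\geq16$ large, and $f_0\geq 0$ has the same total mass, momentum and energy as $M$. This follows from the exponential decay in that norm \cite{MN} and the Sobolev embedding.

\section{Estimates on Weyl sums over lattice spheres}\label{Sec Weyl}

Let $Y$ be a real spherical harmonic of degree $\ell\geq1$ with $\|Y\|_\infty=1$, and set
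\[
W(n)=\sum_{\zeta\in\cE_n}Y(\hat\zeta),\qquad\cV(X)=\sum_{1\leq n\leq X,\ r(n)>0}\frac{W(n)^2}{r(n)}.
\]
We will show that $\cV(X)$ is of order $X$. Since $W=0$ for odd $\ell$, we assume that $\ell$ is even. In this section constants are absolute unless stated otherwise.

\subsection{Twisted mean squares}
For $X\geq1$ define
\[
\omega(t)=\Big(\frac t\ell\Big)^{\ell}e^{\ell-t},\qquad\Omega(s)=\int_s^\infty\omega(4\pi t)\frac{\md t}{\sqrt t},\qquad A(n)=\frac{W(n)^2}{\sqrt n}\,\Omega\Big(\frac nX\Big).
\]
Since $\omega\geq e^{-14}$ on $[\ell+13,\ell+14]$, we have $\Omega(1)\geq c\,\ell^{-1/2}$, and so
\begin{equation}\label{A lower}
W(n)^2/\sqrt n\leq C\ell^{1/2}A(n)\qquad\text{for }n\leq X.
\end{equation}

\begin{lemma}[Additive twists]\label{Lemma twist}
Let $\Psi(\alpha)=\sum_{n\geq1}A(n)e^{2\pi in\alpha}$. Then $\Psi(0)=c_0X+O(\ell^4X^{2/3})$, where $c_0=c_0(Y)$ is positive if $W\not\equiv0$. If $q\leq X^{1/15}$ is odd and squarefree and $(j,q)=1$, then
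\begin{equation}\label{twist}
|\Psi(j/q)|\leq C\ell^4X\prod_{p\mid q}\frac2p.
\end{equation}
\end{lemma}

\begin{proof}
Let $P(\zeta)=|\zeta|^\ell Y(\hat\zeta)$ and $\kappa=\ell+3/2$. The series $\theta(z)=\sum_{\zeta\in\Z^3}P(\zeta)e^{2\pi i|\zeta|^2z}$ is a cusp form of weight $\kappa$ for $\Gamma_0(4)$, see \cite[\S2]{Shimura}. For $z=x+iy$ in the upper half plane put
\[
\Theta(z)=\Big(\frac{4\pi e}\ell\Big)^{\ell/2}y^{\kappa/2}\theta(z)=y^{3/4}\sum_{n\geq1}W(n)\,\omega(4\pi ny)^{1/2}e^{2\pi inx}.
\]
By Parseval's identity,
\begin{equation}\label{Parseval}
\Psi(j/q)=\int_{1/X}^\infty\int_0^1F(z)\,\frac{\md x\,\md y}{y^2},\qquad F(z)=\Theta(z+j/q)\overline{\Theta(z)}.
\end{equation}

\subsubsection*{Size of $F$}
Consider the four functions
\[
(\operatorname{Im}\tau)^{\kappa/2}\Big|\sum_{\zeta\in\Z^3+\alpha}P(\zeta)e^{\pi i|\zeta|^2\tau+2\pi i\alpha'\cdot\zeta}\Big|,\qquad\alpha,\alpha'\in\{0,(\tfrac12,\tfrac12,\tfrac12)\}.
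\]
They are permuted by $\tau\mapsto\tau+1$ and, by Poisson summation, by $\tau\mapsto-1/\tau$. Their joint supremum can therefore be taken over $\operatorname{Im}\tau\geq\sqrt3/2$. We set $\tau=2z$ and use $\omega(t)\leq(t/\ell)e^{1-t/\ell}\leq C(\ell/t)^4$ to obtain
\[
\sup|\Theta|\leq\sup_{y\geq\sqrt3/4}y^{3/4}\sum_{\zeta\in\frac12\Z^3\setminus\{0\}}\omega(4\pi|\zeta|^2y)^{1/2}\leq C\ell^2.
\]

\subsubsection*{Invariance of $F$}
Let $g\in\Gamma_1(4q^2)$ have bottom row $(c,d)$. Then $gz+j/q=g'(z+j/q)$, where $g'\in\Gamma_0(4)$ has bottom row $(c,d')$ with $d'=d-cj/q$. Both $d$ and $d'$ are $1$ modulo $4q$, and they are congruent modulo $c/q^2$, which is a multiple of $4$. Hence $(\frac cd)=(\frac c{d'})$, and $g$ and $g'$ have the same theta multiplier. Also $c(z+j/q)+d'=cz+d$. It follows that $F$ is invariant under $\Gamma_1(4q^2)$. By \eqref{Parseval} and Lemma \ref{Lemma horo},
\[
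\Psi(j/q)=X\operatorname{mean}(F)+O(\ell^4q^4X^{2/3}).
\]
For $q=1$ this is the first claim, with $c_0=\operatorname{mean}(|\Theta|^2)\leq C\ell^4$.

\subsubsection*{Mean of $F$}
We use the notation of Theorem \ref{Th Hecke}. The form $\theta$ is fixed by the lift of $\Gamma_0(4)$, and the slash operators are unitary. So $\la\theta|\xi,\theta\ra$ has the same value for all $\xi$ in the double coset defining $T(q^2)$. That theorem gives
\[
|\la\theta|\xi,\theta\ra|\leq\la\theta,\theta\ra\prod_{p\mid q}\frac{2p}{p^2+p}.
\]
The matrix $\left(\begin{smallmatrix}q&j\\0&q\end{smallmatrix}\right)$ is primitive and has determinant $q^2$, so it lies in $\Gamma_0(4)\operatorname{diag}(1,q^2)\Gamma_0(4)$. Thus $\theta(\cdot+j/q)$ is one of the $\theta|\xi$, up to a constant of modulus one, and $|\operatorname{mean}(F)|\leq c_0\prod_{p\mid q}2/(p+1)$. Since $q^4X^{2/3}\leq X/q$, \eqref{twist} follows.
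\end{proof}

Let $D=\sqrt{\log X}$ and define, with Legendre symbols,
\[
\rho^-(n)=\prod_{2<p\leq D}\Big(1-\frac1p\leg{-n}p\Big),\qquad
\rho^+(n)=\prod_{2<p\leq D}\Big(1+\frac1p\leg{-n}p+\frac2p\,\mathbf 1_{p\mid n}\Big).
\]

\begin{lemma}[Euler weights and square classes]\label{Lemma weights}
For $X$ larger than an absolute constant and every squarefree $m\geq1$,
\begin{align}
\sum_{n\geq1}A(n)\rho^\pm(n)&\leq C\ell^4X,\label{Euler weights}\\
\sum_{k:\ mk^2\leq X}A(mk^2)&\leq C\ell^4X^{1-1/31}.\label{square class}
\end{align}
\end{lemma}

\begin{proof}
Each factor of $\rho^\pm$ is a function on $\Z/p\Z$ which has mean at most $1+2p^{-2}$ and differs from $1$ by at most $2/p$. By Parseval's identity and Cauchy--Schwarz, the moduli of its other Fourier coefficients add up to at most $2p^{-1/2}$. A sum of nonzero frequencies $j_p/p$ over the primes dividing $q$ has exact denominator $q$, and here $q\leq4^D\leq X^{1/15}$. We expand the product and apply \eqref{twist}. The left side of \eqref{Euler weights} is then at most
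\[
C\ell^4X\prod_p\big(1+2p^{-2}+4p^{-3/2}\big)\leq C\ell^4X.
\]

For \eqref{square class} we use the square sieve \cite{HB}. Let $\mathcal P$ be the set of primes in $(X^{1/30}/2,X^{1/30}]$. An integer $n\leq X$ has a bounded number of prime factors in $\mathcal P$. If $n=mk^2$, it follows that $\sum_{p\in\mathcal P}(\frac{mn}p)\geq\#\mathcal P/2$. Since $A\geq0$, the left side of \eqref{square class} is at most
\[
\frac4{(\#\mathcal P)^2}\sum_{p,p'\in\mathcal P}\Big|\sum_{n\geq1}A(n)\leg n{pp'}\Big|.
\]
For $p=p'$ the inner sum is at most $\Psi(0)\leq C\ell^4X$. For $p\neq p'$ the character is primitive modulo $q=pp'$. Its Fourier coefficients are supported on $(j,q)=1$ and have modulus $q^{-1/2}$, so \eqref{twist} bounds the inner sum by $C\ell^4Xq^{-1/2}$. As $\#\mathcal P\geq cX^{1/30}/\log X$, this proves \eqref{square class}.
\end{proof}

\subsection{The number of points on a lattice sphere}

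\begin{lemma}\label{Lemma r}
For large $X$ there is a set of at most $CX^{1/100}$ squarefree integers, called exceptional, with the following property. If $n=mk^2\leq X$, with $m$ squarefree and not exceptional, and $r(n)>0$, then
\[
r(n)\leq C\sqrt n\,\rho^+(n),\qquad\text{and}\qquad\frac1{r(n)}\leq C\,\frac{\rho^-(n)}{\sqrt n}\quad\text{if }4\nmid n.
\]
\end{lemma}

\begin{proof}
Since $\cE_{4n}=2\cE_n$ and $\rho^+(4n)=\rho^+(n)$, we may assume $4\nmid n$. Then $k$ is odd and $m\not\equiv7\pmod8$. The character $\chi$ of $\mathbb Q(\sqrt{-m})$ has conductor at most $4X$. Call $m$ exceptional if $\chi$ is excluded in Theorem \ref{Th GS} with $N=4X$. For the other $m$, Mertens' theorem allows us to stop the Euler product at $D$, at the cost of a bounded factor. Theorem \ref{Th Gauss} then gives
\[
r(n)\asymp\sqrt n\prod_{2<p\leq D}\Big(1-\frac{\chi(p)}p\Big)^{-1}\prod_{p\mid k}\beta_p,\qquad1\leq\beta_p\leq1+\frac3p.
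\]
The primes $p>D$ dividing $k$ contribute a bounded factor, since $\sum_{D<p\leq\log X}1/p\leq C$ and $k$ has at most $\log X$ prime factors. If $p\nmid k$ is odd, then $\chi(p)=(\frac{-n}p)$, and $(1-\chi(p)/p)^{-1}=(1+\chi(p)/p)(1+O(p^{-2}))$. If $p\mid k$, then $(\frac{-n}p)=0$, and the formula for $\beta_p$ gives, for each of the three values of $\chi(p)$,
\[
1\leq\beta_p\Big(1-\frac{\chi(p)}p\Big)^{-1}\leq1+\frac1{p-1}\leq1+\frac2p.
\]
Both inequalities follow.
\end{proof}

\subsection{The mean square estimate}

\begin{proposition}\label{Prop Weyl}
For all $X>0$, $\cV(X)\leq C\ell^5X$. If $W\not\equiv0$, there is $c_Y>0$ such that $\cV(X)\geq c_YX$ for all large $X$.
\end{proposition}

\begin{proof}
Call $n\leq X$ good if $r(n)>0$ and its squarefree part is not exceptional.

\subsubsection*{Upper bound}
We have $W(4n)=W(n)$ and $r(4n)=r(n)$. By summing a geometric series, it suffices to treat the $n$ not divisible by $4$. Since $|W|\leq r$, we may also assume $X$ large. By Lemma \ref{Lemma r}, \eqref{A lower} and \eqref{Euler weights}, the good $n$ contribute at most
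\[
C\ell^{1/2}\sum_nA(n)\rho^-(n)\leq C\ell^5X.
\]
An exceptional class has at most $\sqrt X$ elements $n=mk^2\leq X$. By Cauchy--Schwarz and \eqref{square class}, its contribution is at most
\[
\sum|W(n)|\leq\Big(\sum\frac{W(n)^2}{\sqrt n}\Big)^{1/2}\Big(\sum\sqrt n\Big)^{1/2}\leq C\ell^3X^{1-1/62}.
\]
There are at most $CX^{1/100}$ such classes, and the upper bound follows.

\subsubsection*{Lower bound}
Constants may now depend on $Y$. Put $U(X)=\sum_{n\leq X}W(n)^2/\sqrt n$, so that $U(X)\leq CX$ by \eqref{A lower}. The function $\Omega$ is bounded and decays exponentially. Hence $\sum_{n>KX}A(n)\leq c_0X/2$ for a large fixed $K$, and the asymptotic formula for $\Psi(0)$ gives $U(KX)\geq cX$. Thus $U(X)\geq cX$ for all large $X$. By \eqref{square class}, the exceptional classes contribute $o(X)$ to $U(X)$. Therefore
\[
cX^2\leq\Big(\sum_{n\text{ good}}\frac{W(n)^2}{\sqrt n}\Big)^2\leq\cV(X)\sum_{n\text{ good}}\frac{W(n)^2r(n)}n\leq C\,\cV(X)\sum_nA(n)\rho^+(n)\leq CX\,\cV(X).\qedhere
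\]
\end{proof}

\section{Estimates on the consistency error}\label{Sec cons}

We first record a bound for Riemann sums. If $|w|^j|\nabla^jH(w)|\leq\la w\ra^{-4}$ for $w\neq0$ and $j\leq2$, then
\begin{equation}\label{Riemann}
\Big|h^3\sum_{w\in\Lambda_h\setminus\{0\}}H(w)-\int_{\R^3}H\,\md w\Big|\leq Ch^2.
\end{equation}
Indeed, the midpoint rule on the cube of side $h$ centered at $w\neq0$ has error at most $Ch^5|w|^{-2}\la w\ra^{-4}$, and the central cube contributes $O(h^3)$.

\begin{proposition}[Quadrature error]\label{Prop quad}
Suppose that $|w|^{|\alpha|}|\partial_w^\alpha\nabla_\sigma^jG(w,\sigma)|\leq\la w\ra^{-4}$ for $w\neq0$ and $|\alpha|+j\leq12$. Then
\[
\Big|\int G\,\md\mu_h-\int G\,\md\mu\Big|\leq Ch.
\]
\end{proposition}

\begin{proof}
Let $(Y_i)$ be an orthonormal basis of real spherical harmonics, of degrees $\ell_i$. Then $\|Y_i\|_\infty^2\leq2\ell_i+1$. Let $W_i$ be their Weyl sums. Applying the third power of the spherical Laplacian in each direction, we get a uniformly convergent expansion
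\[
G(w,\sigma)=\sum_{i,j}g_{ij}(|w|)\,Y_i(\hat w)\,Y_j(\sigma),\qquad|g_{ij}(s)|\leq C\la s\ra^{-4}(1+\ell_i)^{-6}(1+\ell_j)^{-6}.
\]
The terms with $\ell_i\ell_j=0$ add up to $H_1(w)+H_2(|w|\sigma)$, where
\[
H_1(w)=\int_{\bS}G(w,\sigma)\,\md\sigma,\qquad H_2(s\sigma)=\int_{\bS}\big(G(s\sigma',\sigma)-H_1(s\sigma')\big)\,\md\sigma'.
\]
The measure $\mu_h$ is symmetric in $w$ and $|w|\sigma$. So these terms contribute $h^3\sum_{w\neq0}(H_1+H_2)(w)$, which is $\int G\,\md\mu+O(h^2)$ by \eqref{Riemann}.

The other terms contribute
\begin{equation}\label{bilinear Weyl}
h^3\sum_{\ell_i,\ell_j\geq1}\ \sum_{n}g_{ij}(h\sqrt n)\,\frac{W_i(n)W_j(n)}{r(n)}.
\end{equation}
Proposition \ref{Prop Weyl} and a dyadic decomposition give $\sum_n\la h\sqrt n\ra^{-4}W_i(n)^2/r(n)\leq C\ell_i^6h^{-2}$. By Cauchy--Schwarz, \eqref{bilinear Weyl} has modulus at most $Ch\big(\sum_{\ell\geq1}(2\ell+1)\ell^{-3}\big)^2\leq Ch$.
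\end{proof}

\begin{theorem}[First order consistency]\label{Th cons}
For $\beta>0$ there is $C=C(B,\beta)$ such that, for all $0<h\leq1$ and $v\in\Lambda_h$,
\[
\|Q_h(f,g)(v)-Q(f,g)(v)\|_{H^2}\leq C\,h\,e^{-3\beta|v|^2/4}\,[f]_\beta\,[g]_\beta.
\]
\end{theorem}

\begin{proof}
Fix $v$ and let $G$ be the scalar product of the integrand in \eqref{Q} with a unit vector of $H^2$. Put $E=|v|^2+|v_*|^2=|v'|^2+|v'_*|^2$. By \eqref{coll} and the chain rule, for $|\alpha|+j\leq12$,
\[
|w|^{|\alpha|}|\partial_w^\alpha\nabla_\sigma^jG|\leq C\la w\ra^{13}e^{-\beta E}[f]_\beta[g]_\beta.
\]
Since $E\geq\max\{|v|^2,2|w|^2\}$, we have $\la w\ra^{13}e^{-\beta E}\leq C\la w\ra^{-4}e^{-3\beta|v|^2/4}$. Proposition \ref{Prop quad} applies.
\end{proof}

\section{Estimates on the linearized lattice operator}\label{Sec linear}

Fix a Maxwellian $M$, on which constants may now depend. Since $M'M'_*=MM_*$, we have $Q_h(M,M)=0$. By \eqref{weak}, the linearized operator is
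\[
\cL_hg=2Q_h(M,g)=-\nu g+Kg,\qquad Kg(\tilde v)=\sum_{v\in\Lambda_h}g(v)\,k_v(\{\tilde v\}),
\]
where the collision frequency $\nu$ and the signed measures $k_v$ on $\Lambda_h$ are
\[
\nu(v)=\int BM_*\,\md\mu_h,\qquad k_v=\int BM_*\,(\delta_{v'}+\delta_{v'_*}-\delta_{v_*})\,\md\mu_h.
\]
Here $v_*$ runs over the points of $v+2\Lambda_h$ other than $v$. Hence $c\la v\ra^\gamma\leq\nu(v)\leq C\la v\ra^\gamma$ for small $h$.

\subsection{Energy identity and averaging on lattice spheres}

\begin{lemma}[Lattice Averaging Lemma]\label{Lemma av}
Let $m(v)=e^{a|v|^2}$ with $a>0$, and $\delta=b_0/(3b_1)$. For all $v\in\Lambda_h$ and $w\in\Lambda_h\setminus\{0\}$,
\[
\Av_w\big(B\,(m'+m'_*)\big)\leq\big((1-\delta)\,m\,m_*+2\,(m\,m_*)^{7/8}\big)\Av_wB.
\]
\end{lemma}

\begin{proof}
Let $V=v+w$ and $E=|v|^2+|v_*|^2=2|V|^2+2|w|^2$. Then
\[
|v'|^2=\frac{1-\eta\cdot\sigma}2\,E,\qquad|v'_*|^2=\frac{1+\eta\cdot\sigma}2\,E,\qquad\eta=\frac{4|w|V}E,\quad|\eta|\leq1.
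\]
If $(\eta\cdot\sigma)^2\leq1/2$, both fractions are less than $7/8$, and $m'+m'_*\leq2e^{7aE/8}$. For the other directions, convexity gives $m'+m'_*\leq e^{aE}+1$. By \eqref{third}, their weight is
\[
\Av_w\big(b\,\mathbf 1_{\{(\eta\cdot\sigma)^2>1/2\}}\big)\leq\Av_wb-b_0/3\leq(1-\delta)\Av_wb.\qedhere
\]
\end{proof}

\subsection{Decomposition of the operator}

\begin{lemma}\label{Lemma split}
There is $a_0>0$ such that, for each $a\in(0,a_0]$ and all sufficiently small $h$, one can write $K=K^r+K^b$, where both operators act on $v$ only and
\[
\|K^rg\|_a\leq(1-\delta/2)\,\|\nu g\|_a,\qquad\|K^bg(v)\|_{H^2}\leq C\,\mathbf 1_{|v|\leq C}\,\|g\|_0.
\]
\end{lemma}

\begin{proof}
We split $k_v=k_v^r+k_v^b$ so that $\int m\,\md|k_v^r|\leq(1-\delta/2)\nu(v)m(v)$, while $k^b_v$ is supported in a fixed ball and has atoms of size at most $Ch^3$. This implies the claim.

\subsubsection*{Large velocities}
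For small $a$ we have $\int BM_*(m_*-1)\,\md\mu_h\leq Ca\,\nu(v)$, with $C$ independent of $a$. Lemma \ref{Lemma av} therefore gives
\[
\int m\,\md|k_v|\leq\nu(v)\,m(v)\big((1-\delta)(1+Ca)+C\,m(v)^{-1/8}\big).
\]
We choose $a_0$ small and then $R=R(a)$ large, and take $k_v^b=0$ for $|v|>R$.

\subsubsection*{Bounded velocities}
For $|v|\leq R$ we define $k_v^r$ by restricting the integral in $k_v$ to a set of discarded collisions. It suffices to achieve $\int m\,\md|k^r_v|\leq\nu(v)/2$. We first discard $|w|>R_1$. Since $m',m'_*\leq m\,m_*$, this costs at most $\nu(v)/4$ if $R_1$ is large. On $\{|v|\leq R,\ |w|\leq R_1\}$ all weights are bounded, so we may discard in addition any set of sufficiently small $\mu_h$-measure.

Put $L=R_1/h$ and write $w=h\zeta$, $|w|\sigma=h\zeta'$, $p=\zeta-\zeta'$, $q=\zeta+\zeta'$. Then
\[
v'=v+hp,\qquad v'_*=v+hq,\qquad p\cdot q=0,\qquad|p|,|q|\leq2L.
\]
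Let $\eps>0$. Discard the spheres with $r(|\zeta|^2)\leq\eps L$. Their total measure is at most $h^3L^2\cdot\eps L=\eps R_1^3$. Each remaining pair $(p,q)$ has measure at most $h^3/(\eps L)$.

For $p\neq0$, let $\bar p$ be the primitive integer vector in the direction of $p$. The lattice $p^\perp\cap\Z^3$ has covolume $|\bar p|\leq2L$. By \eqref{planar}, it has at most $C(L+L^2/|\bar p|)\leq CL^2/|\bar p|$ points of length at most $2L$. The number of pairs with $p=0$ or $|\bar p|\leq\eps^2L$ is thus at most
\[
CL^3+C\sum_{0<|\bar p|\leq\eps^2L}\frac L{|\bar p|}\,\frac{L^2}{|\bar p|}\leq C(L^3+\eps^2L^4).
\]
Discard these pairs, and those for which $q$ has the same property. Their measure is at most $CR_1^3(\eps+1/(\eps L))$. We fix $\eps$ small and then take $h$ small.

Among the collisions that remain, each value of $p$ or of $q$ occurs at most $CL/\eps^2$ times. So each value of $v'$ or $v'_*$ receives measure at most $Ch^3\eps^{-3}$. Each value of $v_*$ receives measure at most $h^3$.
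\end{proof}

\subsection{Auxiliary Hilbert space estimates}
For complex functions on $\Lambda_h$, set $(\varphi,\psi)_M=h^3\sum M\varphi\bar\psi$, $|\varphi|_M^2=(\varphi,\varphi)_M$ and $|\varphi|_\nu^2=(\nu\varphi,\varphi)_M$. By \eqref{weak} and the collision symmetries,
\[
-h^3\sum_v\cL_h(M\varphi)\,\bar\psi=\cD(\varphi,\psi):=\frac{h^3}4\sum_v\int BMM_*\,\Delta\varphi\,\overline{\Delta\psi}\,\md\mu_h,
\]
and $\cD(\varphi):=\cD(\varphi,\varphi)\leq4|\varphi|_\nu^2$. Let $P_h$ be the orthogonal projection onto $\cN_h$ for $(\cdot,\cdot)_M$. The Gram matrix of the ten functions defining $\cN_h$ has a positive definite limit as $h\to0$. In particular $|P_h\varphi|_\nu\leq C|\varphi|_M$ for small $h$.

\begin{lemma}[Coercivity]\label{Lemma coer}
For small $h$ and $|\varphi|_\nu<\infty$, we have $\cD(\varphi)\geq c\,|\varphi-P_h\varphi|_\nu^2$.
\end{lemma}

\begin{proof}
Otherwise there are a sequence $h\to0$ and functions $\varphi=\varphi_h$ with $P_h\varphi=0$, $|\varphi|_\nu=1$ and $\cD(\varphi)\to0$.

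\subsubsection*{Tightness}
Consider the collisions with $|v|\geq R$, $|v_*|\leq2$ and $(\hat w\cdot\sigma)^2\leq1/2$. For them $|v'-v_*|^2$ and $|v'_*-v_*|^2$ are at least $|w|^2/2$, so $|v'|,|v'_*|\geq R/4$ if $R$ is large. Integrate
\[
|\varphi|^2\leq4\big(|\Delta\varphi|^2+|\varphi_*|^2+|\varphi'|^2+|\varphi'_*|^2\big)
\]
over these collisions with weight $BMM_*$. The left side is bounded below using \eqref{third}. In each of the last three terms, $\varphi$ is evaluated at a velocity whose partner has modulus at least $R/4$. The collision symmetries therefore give
\begin{equation}\label{tight}
h^3\sum_{|v|\geq R}M\nu|\varphi|^2\leq C\cD(\varphi)+Ch^3\sum_vM|\varphi|^2\int BM_*\mathbf 1_{|v_*|\geq R/4}\,\md\mu_h\leq C\cD(\varphi)+\frac CR.
\end{equation}

\subsubsection*{Local compactness}
Let $O$ be a quarter turn about a coordinate axis, and
\[
\Delta_O\varphi(v,w)=\varphi(v+w-Ow)+\varphi(v+w+Ow)-\varphi(v)-\varphi(v+2w).
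\]
Fix $V=v+w$ and $n=|w/h|^2$. This fixes $|w|^\gamma MM_*$. With $F(\zeta)=\varphi(V-h\zeta)+\varphi(V+h\zeta)$, the triangle inequality and $O\cE_n=\cE_n$ give
\[
\sum_{\zeta\in\cE_n}|F(O\zeta)-F(\zeta)|^2\leq\frac4{r(n)}\sum_{\zeta,\zeta'\in\cE_n}|F(\zeta')-F(\zeta)|^2.
\]
Summing over $V$ and $n$, we get
\begin{equation}\label{octa}
h^6\sum_{v,w}|w|^\gamma MM_*\,|\Delta_O\varphi|^2\leq C\cD(\varphi)\to0.
\end{equation}
For an integer matrix $G$, let $A_G\varphi(v)$ be the mean of $\varphi(v+Gw)$ over $w\in\Lambda_h\cap[1,2]^3$. By \eqref{octa},
\[
\varphi=A_{I-O}\varphi+A_{I+O}\varphi-A_{2I}\varphi+o(1)
\]
in the discrete $L^2$ norm on every bounded set.

Take $O\zeta=(-\zeta_2,\zeta_1,\zeta_3)$. Then $2e_1=(I-O)(e_1+e_2)=(I+O)(e_1-e_2)$. In each of the three means, a translation of $v$ by $2hje_1$, $j\in\Z$, is thus a translation of the cube by a lattice vector of length $O(h|j|)$. For $h|j|\leq1$ this changes a fraction $O(h|j|)$ of the terms. By Minkowski's inequality, $\varphi(\cdot+2hje_1)-\varphi$ has local norm at most $Ch|j|+o(1)$, uniformly in $j$. The same holds for $e_2$ and $e_3$.

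For $\iota\in(\Z/2\Z)^3$, extend the restriction of $\varphi$ to $h(\iota+2\Z^3)$ as a function constant on cubes of side $2h$. By the Kolmogorov--Riesz theorem, along a subsequence these extensions converge in $L^2_{\rm loc}$ to functions $\varphi^\iota\in L^2(M\,\md v)$.

\subsubsection*{Identification of the limit}
Restrict \eqref{octa} to $v\in h(\iota+2\Z^3)$ and $w\in h(\jmath+2\Z^3)$, and put $\iota'=\iota+\jmath+O\jmath$. For fixed $w$, each term of $\Delta_O\varphi$ is a translate in $v$. Approximating the $\varphi^\iota$ in $L^2_{\rm loc}$ by continuous functions, we can therefore pass to the limit:
\[
\varphi^\iota(v)+\varphi^\iota(v+2w)=\varphi^{\iota'}(v+w-Ow)+\varphi^{\iota'}(v+w+Ow)\qquad\text{a.e.}
\]
After mollification in $v$, this holds everywhere. Setting $w=0$ gives $\varphi^\iota=\varphi^{\iota'}$. The classes $\jmath+O\jmath$ include all $e_i+e_j$, so $\varphi^\iota$ depends only on the parity of $\iota_1+\iota_2+\iota_3$.

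Expanding to second order in $w$, with $v+w$ fixed, shows that the Hessian at each point is invariant under the three quarter turns. It is therefore a multiple $s(v)I$ of the identity. For $i\neq j$ we have $\partial_is=\partial_j(\partial_i\partial_j\varphi^\iota)=0$, so $s$ is constant. Removing the mollification, we find $\varphi^\iota\in\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$.

The relations $P_h\varphi=0$ pass to the limit, since $|\varphi|_M$ is bounded. Hence all $\varphi^\iota$ vanish. With \eqref{tight} for large $R$, this contradicts $|\varphi|_\nu=1$.
\end{proof}

Let $\cH$ be the Hilbert space with norm $\|g\|_\cH^2=h^3\sum M^{-1}\|g(v)\|_{H^2}^2$, and let $\Pi$ be the orthogonal projection onto the $x$-independent functions $M\cN_h$. The function $\Pi g$ is determined by the ten moments $h^3\sum_v\psi\int g\,\md x$, $\psi\in\cN_h$. Thus $\Pi$ extends to functions with $\|g\|_a<\infty$, and $\Pi Q_h=0$. After decreasing $a_0$, Cauchy--Schwarz gives, for $0<a\leq a_0$,
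\begin{equation}\label{embed}
\|g\|_{a,\gamma}\leq C\|g\|_\cH,\qquad\|\Pi g\|_\cH+\|K^bg\|_\cH\leq C\|g\|_a.
\end{equation}

\begin{lemma}\label{Lemma semigroup}
For small $h$, the equation $\partial_tg+v\cdot\nabla_xg=\cL_hg$ defines a strongly continuous semigroup $U(t)$ on $\cH$. It satisfies $\Pi U(t)=\Pi$ and $\|U(t)-\Pi\|\leq Ce^{-\lambda_0t}$, with $\lambda_0>0$ independent of $h$.
\end{lemma}

\begin{proof}
We treat each Fourier mode $g=M\varphi\,e^{i\xi\cdot x}$, $\xi\in2\pi\Z^3$. By Lemma \ref{Lemma coer}, $\cD(\varphi)+|\varphi|_M^2\asymp|\varphi|_\nu^2$. Multiplication by $e^{it\xi\cdot v}$ removes the transport term and preserves both norms. Lions' theorem on bounded, coercive, time dependent forms \cite[Chapter 3]{LM} then gives a unique solution which is continuous for $|\cdot|_M$ and locally square integrable for $|\cdot|_\nu$. It satisfies
\[
|\varphi(t)|_M^2+2\int_0^t\cD(\varphi(s))\,\md s=|\varphi(0)|_M^2.
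\]
This defines a contraction semigroup $e^{-tH_\xi}$. For $\xi=0$, $P_h\varphi$ is conserved and $\varphi-P_h\varphi$ decays by Lemma \ref{Lemma coer}.

Let $\xi\neq0$. If $\varphi$ is in the domain of $H_\xi$, the energy identity and Fatou's lemma give $|\varphi|_\nu<\infty$ and $\cD(\varphi)\leq\operatorname{Re}(H_\xi\varphi,\varphi)_M$. Moreover, for finitely supported $\psi$,
\begin{equation}\label{generator}
(H_\xi\varphi,\psi)_M=\cD(\varphi,\psi)+i\big((\xi\cdot v)\varphi,\psi\big)_M.
\end{equation}
By Theorem \ref{Th Wei}, it suffices to prove $|(H_\xi-i\tau)\varphi|_M\geq c|\varphi|_M$, uniformly in small $h$, $\xi\neq0$ and $\tau\in\R$.

If this fails, there are sequences with $h\to0$, $|\varphi|_M=1$ and $|(H_\xi-i\tau)\varphi|_M\to0$. Then $\cD(\varphi)\to0$, so $|\varphi-P_h\varphi|_\nu\to0$. Along a subsequence, the polynomials representing $P_h\varphi$ on $\Lambda^0_h$ and $\Lambda_h^1$ converge to $p_0$ and $p_1$, not both zero. Also $(\xi,\tau)/|(\xi,\tau)|$ converges to a unit vector $(\xi_\infty,\tau_\infty)$. Use \eqref{generator} with the test function $\psi\mathbf 1_{\Lambda_h^j}$, $\psi\in C_c(\R^3)$, and divide by $|(\xi,\tau)|\geq1$. The term $\cD$ tends to zero by Cauchy--Schwarz, and we get
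\[
\int_{\R^3}M\,(\xi_\infty\cdot v-\tau_\infty)\,p_j\,\bar\psi\,\md v=0,\qquad j=0,1.
\]
As $\psi$ is arbitrary, $p_0=p_1=0$, a contradiction.
\end{proof}

\subsection{Estimates on the linearized flow}

\begin{proposition}\label{Prop linear}
Let $0<a\leq a_0$. There are $\lambda,C>0$ such that the following holds for small $h$. If $\|g_0\|_a<\infty$ and $\|S(t)\|_a$ is locally integrable, then
\[
\partial_tg+v\cdot\nabla_xg=\cL_hg+S,\qquad g(0)=g_0,
\]
has a solution which depends linearly on $(g_0,S)$ and satisfies $\Pi g(t)=\Pi g_0+\int_0^t\Pi S\,\md s$. Moreover, with
\[
N_t(g)=\|g(t)\|_a+\int_0^te^{-\lambda(t-s)}\|g(s)\|_{a,\gamma}\,\md s,
\]
we have
\begin{equation}\label{linear est}
N_t(g-\Pi g)\leq C\Big(e^{-\lambda t}\|g_0\|_a+\int_0^te^{-\lambda(t-s)}\|S(s)\|_a\,\md s\Big).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\lambda>0$, independent of $h$, with $2\lambda\leq\lambda_0$ and $\lambda\leq\delta\nu/4$. We construct $g=g_1+g_2$, where
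\[
(\partial_t+v\cdot\nabla_x+\nu)g_1=K^rg_1+S,\quad g_1(0)=g_0,\qquad g_2(t)=\int_0^tU(t-s)K^bg_1(s)\,\md s.
\]
Translations are isometries of $H^2$, and $\int_0^\infty\nu e^{(\lambda-\nu)s}\md s\leq(1-\delta/4)^{-1}$. By Lemma \ref{Lemma split}, the Duhamel map for $g_1$ is a contraction for the norm $\int_0^te^{\lambda s}\|\nu g_1\|_a\,\md s$, with constant $(1-\delta/2)/(1-\delta/4)$. Its fixed point satisfies
\[
\int_0^te^{\lambda s}\|\nu g_1\|_a\,\md s\leq C\Big(\|g_0\|_a+\int_0^te^{\lambda s}\|S\|_a\,\md s\Big).
\]
Duhamel's formula gives the same bound for $e^{\lambda t}\|g_1(t)\|_a$. Thus $N_t(g_1)$ is bounded by the right side of \eqref{linear est}, and so is $N_t(\Pi g_1)$ by \eqref{embed}. By Lemma \ref{Lemma semigroup} and \eqref{embed},
\[
\|(g_2-\Pi g_2)(t)\|_{a,\gamma}\leq C\int_0^te^{-2\lambda(t-s)}\|g_1(s)\|_a\,\md s.
\]
Fubini's theorem now gives $N_t(g_2-\Pi g_2)\leq CN_t(g_1)$, which proves \eqref{linear est}. The formula for $\Pi g$ follows by integrating the equation in $x$ and summing against $\cN_h$.
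\end{proof}

\section{Convergence theory}\label{Sec conv}

We can now state the results on solutions. The kernel is as in Section \ref{Sec assumptions}.

\begin{theorem}[Bounded time intervals]\label{Th finite}
Let $f\geq0$ solve \eqref{BE} on $[0,T]$, with $\sup_{t\leq T}[f(t)]_\beta<\infty$, and let $0<a\leq\beta/4$. For small $h$, the system \eqref{DVM} has a unique solution on $[0,T]$. It is non-negative, and
\[
\sup_{0\leq t\leq T}\|f^h(t)-f(t)\|_a\leq Ch.
\]
\end{theorem}

\begin{theorem}[Uniformity in time]\label{Th global}
Let $f\geq0$ be a solution of \eqref{BE} satisfying \eqref{hyp}. There are $a,h_0,C>0$ such that, for $h\leq h_0$, the system \eqref{DVM} has a unique global solution. It is non-negative, and
\[
\sup_{t\geq0}\|f^h(t)-f(t)\|_a\leq Ch.
\]
\end{theorem}

\begin{theorem}[Optimality]\label{Th lower}
Let $b$ be constant, and let $f$ be the space homogeneous solution with initial datum
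\[
f_0(v)=e^{-|v|^2/2}\big(1+\eps(v_1^4+v_2^4+v_3^4)\big),
\]
where $\eps>0$ is small and fixed. There are $c,t_1,h_0>0$ such that, for $h\leq h_0$ and $0\leq t\leq t_1$,
\[
\|Q_h(f_0,f_0)-Q(f_0,f_0)\|_0\geq c\,h,\qquad\|f^h(t)-f(t)\|_0\geq c\,t\,h.
\]
In particular, $\sup_{t\geq0}\|f^h(t)-f(t)\|_0\asymp h$.
\end{theorem}

In all three proofs we use the equation for $u=f^h-f$ on the lattice,
\begin{equation}\label{error}
\partial_tu+v\cdot\nabla_xu=Q_h(2f+u,u)+R,\qquad u(0)=0,\qquad R=Q_h(f,f)-Q(f,f).
\end{equation}
By Theorem \ref{Th cons}, $\|R(t)\|_{\beta/2}\leq Ch$ uniformly in $t$.

\begin{proof}[Proof of Theorem \ref{Th finite}]
We use the classical device of a Gaussian weight that decreases in time, see for instance \cite{UA}. Let $a(t)=a(2-t/T)$. For $\varkappa\geq a/T$ set
\[
\tn u=\sup_{t\leq T}e^{-\varkappa t}\|u(t)\|_{a(t)}+\sqrt{\varkappa a/T}\int_0^Te^{-\varkappa t}\|u(t)\|_{a(t),1}\,\md t,
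\]
and let $\cJ S(t,x,v)=\int_0^tS(s,x-(t-s)v,v)\,\md s$. The weight $e^{-\varkappa t+a(t)|v|^2}$ decays at the rate $\varkappa+a|v|^2/T\geq\sqrt{\varkappa a/T}\,\la v\ra$. By Fubini's theorem,
\[
\tn{\cJ S}\leq2\int_0^Te^{-\varkappa t}\|S(t)\|_{a(t)}\,\md t.
\]
With \eqref{bilinear}, this shows that if $\sup_t\|g(t)\|_{2a,1}\leq C_0$ and $\varkappa$ is large in terms of $C_0,a,T$, then
\begin{equation}\label{quarter}
\tn{\cJ Q_h(g,u)}+\tn{\cJ Q^\sharp_h(g,u)}\leq\tfrac14\tn u.
\end{equation}

\subsubsection*{Existence}
Fix $\varkappa$ so that \eqref{quarter} holds for $g=2f$. We also have $\tn{\cJ R}\leq C_1h$ and $\tn{\cJ Q_h(u,\tilde u)}\leq C\,\tn u\,\tn{\tilde u}$. For small $h$, the map $u\mapsto\cJ(Q_h(2f+u,u)+R)$ is thus a contraction of the ball $\tn u\leq2C_1h$. This gives the solution and the error bound.

\subsubsection*{Uniqueness and positivity}
These arguments apply to any solutions on a compact interval, after decreasing $a$. The difference $u$ of two solutions $g_1,g_2$ equals $\cJ Q_h(g_1+g_2,u)$, so it vanishes by \eqref{quarter}. If $g$ is a solution with $g(0)\geq0$, its negative part satisfies $g^-\leq\cJ Q_h^\sharp(2|g|,g^-)$ pointwise. Estimates \eqref{bilinear} and \eqref{quarter} remain true with $C(\T^3)$ in place of $H^2$, and they give $g^-=0$.
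\end{proof}

\begin{proof}[Proof of Theorem \ref{Th global}]
Let $a=\min\{a_0,\beta/4\}$ and $N(g)=\sup_{t\geq0}N_t(g)$. Denote by $\mathcal GS$ the solution given by Proposition \ref{Prop linear} with $g_0=0$. Since $\Pi Q_h=0$, \eqref{linear est} and \eqref{bilinear} imply
\begin{equation}\label{N bilinear}
N\big(\mathcal GQ_h(g,u)\big)\leq C_2\,N(g)\,N(u).
\end{equation}
By \eqref{hyp}, $\|f(t)-M\|_{a,\gamma}\to0$ as $t\to\infty$, uniformly in $h\leq1$. We can therefore fix $t_0$, independent of $h$, such that
\[
C_2\,N\big(f(t_0+\cdot)-M\big)\leq1/8.
\]
Theorem \ref{Th finite} gives the solution on $[0,t_0]$, with $\|u(t)\|_a\leq Ch$ there. We now move the origin of time to $t_0$. Equation \eqref{error} becomes
\[
\partial_tu+v\cdot\nabla_xu=\cL_hu+Q_h\big(2(f-M)+u,u\big)+R,\qquad\|u(0)\|_a\leq Ch.
\]

\subsubsection*{The conserved moments}
We must check that the errors in the conserved moments do not accumulate. By $\Pi Q_h=0$ and \eqref{BE},
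\[
\int_0^t\Pi R\,\md s=-\int_0^t\Pi Q(f,f)\,\md s=\Pi f(0)-\Pi f(t).
\]
For $\psi\in\{1,v_1,v_2,v_3,|v|^2\}$ and $i=0,1$, the first condition in \eqref{hyp} gives
\[
h^3\sum_{v\in\Lambda_h^i}\psi\int_{\T^3}f(t)\,\md x=\frac12\int_{\T^3\times\R^3}\psi\,f(t)\,\md x\,\md v+O(h),
\]
uniformly in $t$. The integral on the right is conserved by \eqref{BE}. Hence $\|\int_0^t\Pi R\,\md s\|_\cH\leq Ch$ for all $t$. By Proposition \ref{Prop linear} and \eqref{embed}, the solution $u^{\rm lin}$ of the linear problem with datum $u(0)$ and source $R$ satisfies $N(u^{\rm lin})\leq C_3h$.

\subsubsection*{The nonlinear problem}
By \eqref{N bilinear} and the choice of $t_0$, the map
\[
u\mapsto u^{\rm lin}+\mathcal GQ_h\big(2(f-M)+u,u\big)
\]
is a contraction of the ball $N(u)\leq2C_3h$ when $h$ is small. Its fixed point extends $f^h$ to all times, with the stated bound. Uniqueness and positivity were proved above.
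\end{proof}

\begin{proof}[Proof of Theorem \ref{Th lower}]
We may take $b=1$. By Section \ref{Sec examples}, $f$ satisfies \eqref{hyp}. Let $\varphi(v)=\sum_iv_i^4$ and $Y(\sigma)=\varphi(\sigma)-3/5$. Then $Y$ is a spherical harmonic of degree $4$, and its Weyl sums do not all vanish, since $W(1)=12/5$.

\subsubsection*{The collision operator}
We have
\begin{equation}\label{quartic}
\varphi(V+w)+\varphi(V-w)=2\varphi(V)+12\sum_iV_i^2w_i^2+2\varphi(w).
\end{equation}
The average $\Av_w$ is exact on quadratic forms in $\sigma$. Therefore $\Av_w\Delta\varphi=\int\Delta\varphi\,\md\sigma+2|w|^4\Av_wY(\sigma)$, and the first term is a polynomial in $(v,w)$. We insert this in \eqref{weak}. The sums in $v$ are Riemann sums of Schwartz functions, and can be replaced by integrals with errors $O(h^2)$ that decay rapidly in $w$. For the polynomial term, \eqref{Riemann} then applies to the sum in $w$ and yields $\int Q(f_0,f_0)\varphi\,\md v+O(h^2)$. As $Q(f_0,f_0)$ is a Schwartz function, this equals $h^3\sum_vQ(f_0,f_0)\varphi+O(h^2)$. We conclude that
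\begin{equation}\label{R phi}
h^3\sum_vR(0)\,\varphi=\int|w|^{4+\gamma}\,\Phi(w)\,Y(\sigma)\,\md\mu_h+O(h^2),
\end{equation}
where $\Phi(w)=\int f_0(V-w)f_0(V+w)\,\md V$. By \eqref{quartic},
\[
\Phi(w)=e^{-|w|^2}\big(p_\eps(|w|^2)+2\pi^{3/2}\eps\,|w|^4\,Y(\hat w)+\eps^2p(w)\big),
\]
where $p_\eps$ and $p$ are polynomials and $p$ does not depend on $\eps$.

The radial term contributes to \eqref{R phi} a Riemann sum, in the variable $|w|\sigma$, of a function with integral zero. This is $O(h^2)$ by \eqref{Riemann}. The last term has zero integral against $\mu$, so it contributes at most $C\eps^2h$ in modulus by Proposition \ref{Prop quad}. The middle term contributes
\[
2\pi^{3/2}\eps\,h^3\sum_n(h\sqrt n)^{8+\gamma}e^{-h^2n}\,\frac{W(n)^2}{r(n)}.
\]
The two bounds of Proposition \ref{Prop Weyl} give $\cV(h^{-2})-\cV(s h^{-2})\geq ch^{-2}$ for a small fixed $s>0$ and all small $h$. So the middle term is at least $c\eps h$, with $c$ independent of $\eps$.

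Fixing $\eps$ small, we get $h^3\sum R(0)\varphi\geq ch$ for small $h$. By Cauchy--Schwarz and Theorem \ref{Th cons},
\[
c^2h^2\leq\|R(0)\|_0\ h^3\sum_v|R(0)|\,\varphi^2\leq Ch\,\|R(0)\|_0.
\]
This is the first claim.

\subsubsection*{The solutions}
Let $t\leq1$ and $a=\beta/4$. By Theorem \ref{Th finite}, \eqref{error} and \eqref{bilinear}, we have $\|\partial_tu\|_{a/2}\leq Ch$. Hence $\|u(t)\|_{a/2}\leq Cht$ and $\|Q_h(2f+u,u)\|_0\leq Cht$.

Differentiating \eqref{Q} in $v$ gives $[Q(f,f)]_{\beta/2}\leq C[f]_\beta^2$, so $[f(t)-f_0]_{\beta/2}\leq Ct$. Theorem \ref{Th cons} then yields
\[
\|R(t)-R(0)\|_0=\|(Q_h-Q)(f(t)+f_0,f(t)-f_0)\|_0\leq Cht.
\]
Integrating \eqref{error} in time, we obtain
\[
\|u(t)\|_0\geq t\,\|R(0)\|_0-Cht^2\geq(c-Ct)\,t\,h.
\]
This proves the second claim. The last one follows from it and Theorem \ref{Th global}.
\end{proof}

\appendix
\section{}\label{Sec App}

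We use the following elementary count. If $\mathcal M$ is a translate of a planar lattice with covolume $\Delta_0$ and shortest nonzero vector of length $l$, then
\begin{equation}\label{planar}
\#\{z\in\mathcal M:|z|<s\}=\pi s^2/\Delta_0+O(1+s/l),
\end{equation}
with an absolute constant. The next lemma is a weak form of the equidistribution of closed horocycles \cite{Sarnak}. We include a proof because we need the dependence on the level.

\begin{lemma}\label{Lemma horo}
Let $N\geq3$, and let $F$ be a bounded measurable $\Gamma_1(N)$-invariant function on the upper half plane $\mathbb H$. Let $\operatorname{mean}(F)$ be its mean over $\Gamma_1(N)\backslash\mathbb H$ for the hyperbolic measure. Then, for $X\geq1$,
\[
\Big|\int_{1/X}^\infty\int_0^1F(x+iy)\,\frac{\md x\,\md y}{y^2}-X\operatorname{mean}(F)\Big|\leq CN^2X^{2/3}\|F\|_\infty.
\]
\end{lemma}

\begin{proof}
We may assume $\operatorname{mean}(F)=0$. By unfolding, the integral equals $\int_{\Gamma_1(N)\backslash\mathbb H}F\,n_X\,y^{-2}\md x\,\md y$. Here $n_X(z)$ is the number of coprime pairs $(c,d)\equiv(0,1)\pmod N$ with $|cz+d|^2<Xy$.

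Let $l(z)\leq2$ be the length of a shortest nonzero vector of the unimodular lattice $y^{-1/2}(\Z z+\Z)$, and put $s=\sqrt X/l(z)\geq1/2$. We remove the coprimality condition by M\"obius inversion. Only common divisors $k\leq s$ prime to $N$ occur. By \eqref{planar}, the number of pairs divisible by such a $k$ is $\pi X/(kN)^2+O(s/k)$. Therefore
\[
n_X(z)=c_NX+O\big(X/s+s\log(2+s)\big)=c_NX+O\big(X^{2/3}l(z)^{-4/3}\big),
\]
where $c_N$ does not depend on $z$. The first term integrates to zero against $F$. The function $l^{-4/3}$ is $SL_2(\Z)$-invariant and equals $y^{2/3}$ on the standard fundamental domain, where it is integrable. Finally, $\Gamma_1(N)$ has index at most $N^2$.
\end{proof}

The remaining statements are quoted from the literature. In the first one, $\la\cdot,\cdot\ra$ is the Petersson product divided by the volume of the quotient. It does not depend on the congruence subgroup used to compute it, and the slash operators $\theta\mapsto\theta|\xi$ are unitary for it.

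\begin{theorem}[Hecke operators in half-integral weight, \cite{Shimura, Niwa, Deligne}]\label{Th Hecke}
Let $\kappa\geq7/2$ be half an odd integer, and let $q$ be odd and squarefree. On cusp forms of weight $\kappa$ for $\Gamma_0(4)$,
\[
T(q^2)\theta=q^{\kappa-2}\sum_\xi\theta|\xi,
\]
where $\xi$ runs over the $\prod_{p\mid q}(p^2+p)$ right cosets in the metaplectic lift of $\Gamma_0(4)\operatorname{diag}(1,q^2)\Gamma_0(4)$. One has $T(q^2)=\prod_{p\mid q}T(p^2)$, and each $T(p^2)$ is self-adjoint with norm at most $2p^{\kappa-1}$.
\end{theorem}

The norm bound is Deligne's theorem for cusp forms of weight $2\kappa-1$, transferred by the Shimura correspondence.

\begin{theorem}[Sums of three squares, \cite{Grosswald, HS}]\label{Th Gauss}
Let $m\not\equiv7\pmod8$ be positive and squarefree, let $\chi$ be the character of $\mathbb Q(\sqrt{-m})$, and let $k\geq1$ be odd. Then $r(m)\asymp\sqrt m\,L(1,\chi)$ with absolute constants, and
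\[
r(mk^2)=k\,r(m)\prod_{p\mid k}\beta_p,\qquad\beta_p=1+(1-\chi(p))(p^{-1}+\dots+p^{-j})\quad\text{if }p^j\,\|\,k.
\]
\end{theorem}

\begin{theorem}[{Short Euler products, \cite[Proposition 2.2]{GS} with $A=250$}]\label{Th GS}
For large $N$, all but at most $N^{1/100}$ primitive characters $\chi$ of conductor at most $N$ satisfy
\[
L(1,\chi)=\Big(1+O\Big(\frac1{\log\log N}\Big)\Big)\prod_{p\leq(\log N)^{250}}\Big(1-\frac{\chi(p)}p\Big)^{-1}.
\]
\end{theorem}

\begin{theorem}[Quantitative Gearhart--Pr\"uss theorem, \cite{Wei}]\label{Th Wei}
Let $-H$ generate a contraction semigroup on a Hilbert space. If $\|(H-i\tau)\varphi\|\geq c\|\varphi\|$ for all $\tau\in\R$ and all $\varphi$ in the domain of $H$, then $\|e^{-tH}\|\leq e^{\pi/2-ct}$ for $t\geq0$.
\end{theorem}

\end{document}
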